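\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{statement}{Statement}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\STT}{\mathsf{STT}}
\newcommand{\PM}{\mathsf{PMTT}}
\newcommand{\SPM}{\mathsf{SPMTT}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
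\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ran}{ran}

\title{The stable tree theorems do not imply $\mathsf{RT}^2_2$ in $\omega$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree theorem for pairs and Milliken's tree theorem for height~2 both extend Ramsey's theorem for pairs ($\mathsf{RT}^2_2$), and both are analyzed through their restrictions to stable colorings. Monin and Patey proved that the stable restriction of $\mathsf{RT}^2_2$ is strictly weaker than $\mathsf{RT}^2_2$ in $\omega$-models. We solve the corresponding problem for trees: there is an $\omega$-model of weak K\"onig's lemma and of both stable tree theorems, for any number of trees and colors, in which $\mathsf{RT}^2_2$ fails. For this, we show that every $\Delta^0_2$ instance of the Halpern--L\"auchli theorem has a solution whose jump computes no 2-random, and in particular is not of PA degree over $\emptyset'$. The proof uses Monin and Patey's idea of forcing with products of largeness classes. The factors of the product are arranged into an additional tree, to which the Halpern--L\"auchli theorem is itself applied.
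\end{abstract}

\maketitle

\section{Introduction}

We show that the stable forms of the tree theorem for pairs and of Milliken's tree theorem for height~2 are strictly weaker than the unrestricted theorems in $\omega$-models. They do not even imply Ramsey's theorem for pairs. Thus the stable half of the decomposition of the tree theorem, found by Dzhafarov, Hirst and Lakins~\cite{DHL} in 2010, is not the whole theorem.

\subsection{Reverse mathematics and tree theorems}

Reverse mathematics compares theorems over a base theory $\rca$; see Simpson~\cite{Simpson}. The models of $\rca$ with standard integers, or \emph{$\omega$-models}, are the Turing ideals. A separation by an $\omega$-model remains valid in the presence of any amount of induction.

Ramsey's theorem for pairs, $\rt^2_k$, gives an infinite homogeneous set for every $k$-coloring of the pairs of integers. It has two well-studied extensions to trees. The first is due to Chubb, Hirst and McNicholl~\cite{CHM}. Write $[T]^2$ for the set of pairs $\sigma \prec \tau$ in $T \subseteq 2^{<\omega}$, and call $T$ \emph{perfect} if it is order-isomorphic to $2^{<\omega}$.

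\begin{statement}[Tree theorem]
$\TT^2_k$: ``For every $f : [2^{<\omega}]^2 \to k$, there is a perfect $T$ such that $f$ is constant on $[T]^2$.''
\end{statement}

The second concerns \emph{forests}, that is, finite tuples of finitely branching trees without leaves. A \emph{section} of a forest consists of one node from each tree, all on the same level. Strong subforests are defined in Section~\ref{sect:notation}. The basic pigeonhole principle is the theorem of Halpern and L\"auchli~\cite{HL}, in its strong subtree form~\cite{Milliken,Todorcevic}.

\begin{statement}[Halpern--L\"auchli theorem]
``For every finite coloring of the sections of a forest, there is an infinite strong subforest which is \emph{homogeneous}, that is, whose sections all have the same color.''
\end{statement}

\begin{statement}[Milliken's tree theorem for height 2, product form]
$\PM^2_k$: ``For every $k$-coloring of the strong subforests of height 2 of a forest, there is an infinite strong subforest on which the coloring is constant.''
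\end{statement}

Both $\TT^2_2$ and $\PM^2_2$ imply $\rt^2_2$. Patey~\cite{Patey} proved that $\rt^2_2$ together with weak K\"onig's lemma ($\wkl$) does not imply $\TT^2_2$. Dzhafarov and Patey~\cite{DP} proved that $\TT^2_2$ does not imply $\aca$, and Chong, Li, Liu and Yang~\cite{CLLY} that it does not imply weak weak K\"onig's lemma. Angl\`es d'Auriac, Cholak, Dzhafarov, Monin and Patey~\cite{ACDMP} showed that the Halpern--L\"auchli theorem is computably true and that $\PM^2_k$ does not imply $\aca$.

\subsection{Stable tree theorems and cohesiveness}

Cholak, Jockusch and Slaman~\cite{CJS} split $\rt^2_2$ into its restriction $\srt^2_2$ to stable colorings and the cohesiveness principle $\coh$. Chong, Slaman and Yang~\cite{CSY} separated $\srt^2_2$ from $\rt^2_2$ with a non-standard model. Monin and Patey~\cite{MP} did so with an $\omega$-model, by showing that every $\Delta^0_2$ instance of the pigeonhole principle has a solution whose jump is not of PA degree over $\emptyset'$.

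The tree theorems are analyzed in the same way. A coloring $f : [2^{<\omega}]^2 \to k$ is \emph{stable} if for every $\sigma$, the value $f(\sigma,\tau)$ is the same for all but finitely many $\tau \succ \sigma$. A coloring of the strong subforests of height 2 is \emph{stable} if for every section $x$, all but finitely many of those with first level $x$ have the same color.

\begin{statement}
$\STT^2_k$ and $\SPM^2_k$ are the restrictions of $\TT^2_k$ and $\PM^2_k$ to stable colorings.
\end{statement}

Dzhafarov, Hirst and Lakins~\cite{DHL} proved that $\TT^2_k$ is the conjunction of $\STT^2_k$ and a cohesive tree principle. The proofs in \cite{ACDMP,CLLY,DP} go through decompositions of this kind. To our knowledge, the following question has remained open.

\begin{question}\label{quest}
Is every $\omega$-model of $\STT^2_2$ a model of $\TT^2_2$? Is every $\omega$-model of $\SPM^2_2$ a model of $\PM^2_2$, or at least of $\rt^2_2$?
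\end{question}

The theorem of Monin and Patey does not decide this, since the stable tree theorem is stronger than $\srt^2_2$. Indeed, the instance used in~\cite{Patey} to separate $\TT^2_2$ from $\rt^2_2 \wedge \wkl$ is stable.

We answer Question~\ref{quest} negatively. Given a closed class $\Ccal \subseteq 2^\omega$, let $\Ccal \uh n = \{X \uh n : X \in \Ccal\}$. A \emph{$b$-trace} of $\Ccal$ is a sequence of sets $D_n \subseteq 2^n$, given by canonical indices, such that $|D_n| \leq b$ and $D_n \cap \Ccal \uh n \neq \emptyset$ for every $n$. A \emph{trace} is a $b$-trace for some $b$. These are the constant-bound enumerations of Liu~\cite{Liu15}. Every member of $\Ccal$ computes a trace of $\Ccal$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $Z$ be a set and let $\Ccal \subseteq 2^\omega$ be a non-empty closed class with no $Z'$-computable trace. Every $\Delta^{0,Z}_2$ finite coloring of the sections of a $Z$-computable forest has an infinite homogeneous strong subforest $G$ such that $(G \oplus Z)'$ computes no trace of $\Ccal$.
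\end{theorem}

In particular, if $Z'$ is not of PA degree over $\emptyset'$, then $G$ can be chosen so that $(G \oplus Z)'$ is not either (Corollary~\ref{cor:pa}). When the forest is a single path, this corollary is the main theorem of~\cite{MP}. By iterating Theorem~\ref{thm:main}, we obtain the separation.

\begin{theorem}\label{thm:model}
There is an $\omega$-model of $\rca \wedge \wkl \wedge (\forall k)\STT^2_k \wedge (\forall k)\SPM^2_k$ containing no set whose jump computes a 2-random. It is not a model of $\coh$, hence not of $\rt^2_2$, $\TT^2_2$ or $\PM^2_2$.
\end{theorem}

Weaker notions of stability on trees are also studied in~\cite{DHL}. Call $f : [2^{<\omega}]^2 \to k$ \emph{somewhere stable} if for every $\sigma$, the function $f(\sigma,\cdot)$ is constant on some cone above $\sigma$. Call it \emph{densely stable} if for every $\sigma$, such cones are dense above $\sigma$. The separation stops between these two notions.

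\begin{theorem}\label{thm:weak}
\begin{itemize}
\item[(a)] The model of Theorem~\ref{thm:model} can be chosen to satisfy the tree theorem for all densely stable colorings.
\item[(b)] Every $\omega$-model of the tree theorem for somewhere stable $k$-colorings is a model of $\TT^2_k$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on the key idea of~\cite{MP}: incompatible $\Pi^0_2$ facts are forced on different factors of a product of largeness classes, and a condition carries several branches, each of which draws on the reservoirs of several factors. The underlying second-jump control goes back to~\cite{CJS,MPpigeons}, and the combinatorics of traces are those of Liu~\cite{Liu12,Liu15}. Finite families of stems placed in different cones were used for first-jump control of the tree theorem in~\cite{CLLY}. The new ingredients are a notion of largeness for forests (Section~\ref{sect:large}) and the extension lemma (Lemma~\ref{lem:extension}).

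\subsection{Definitions and notation}\label{sect:notation}

A \emph{forest} is a non-empty partial order $F$ without maximal elements, in which the predecessors of each node form a finite chain and each level is finite. The \emph{level} $F(\ell)$ is the set of nodes with exactly $\ell$ strict predecessors, and the \emph{roots} are the nodes of $F(0)$. The word ``above'' allows equality. A forest is \emph{$Z$-computable} if $Z$ computes its domain, its order and the map sending $\ell$ to the canonical index of $F(\ell)$. Forests are always given with these data.

If $Q$ is a non-empty subset of a level of $F$, then $F[Q]$ is the forest of the nodes above a node of $Q$. We keep measuring the levels of its nodes in $F$. A \emph{section} of a forest is a subset of one level which contains exactly one node above each root.

A \emph{strong subforest} of $F$ of height $\alpha \leq \omega$ is a sequence $S = (S(r))_{r < \alpha}$ such that $S(0)$ is a section of $F$ and $S(r+1)$ is a section of $F[Q]$, where $Q$ is the set of immediate successors of the nodes of $S(r)$. We identify $S$ with its set of nodes. We write $\Scal(F)$ for the set of strong subforests of finite height, including the empty one, and call them \emph{stems}. For a non-empty stem $\sigma$, let $F/\sigma = F[Q]$, where $Q$ is the set of immediate successors of the top nodes of $\sigma$. Let $F/\emptyset = F$. The stems which end-extend $\sigma$ are the concatenations $\sigma\tau$ with $\tau \in \Scal(F/\sigma)$.

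Given a set of nodes $Y$, we write $\Sec(Y)$ for the set of sections \emph{of $F$} included in $Y$. If $y$ is a section of level at least $\ell$, then $y \uh \ell$ is the section of level $\ell$ below $y$. A \emph{lift} is a map $\lambda : F(\ell) \to F(\ell')$ such that $\lambda(v)$ is above $v$ for every $v$. The sections of $F[F(\ell)]$ are exactly the ranges of the lifts defined on $F(\ell)$.

\section{Background and sketch of the proof}

This section is informal, and nothing in it is needed for the proofs. Fix a computable forest $F$ and a $\Delta^0_2$ coloring $A$ of its sections.

\subsection{Second-jump control with several reservoirs}

A $\Sigma^0_2$ fact about the generic object is forced by restricting the reservoir from which it is built. A $\Pi^0_2$ fact is a list of $\Sigma^0_1$ facts, and it is forced by demanding that all future reservoirs contain witnesses for them. A set of demands is \emph{large} if they can still be met after any finite partition. Failure of largeness is a $\Sigma^0_2$ property, and it allows one to force the $\Sigma^0_2$ outcome.

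To make a functional partial on $G'$, one has to force several $\Pi^0_2$ facts together. Each of them may be large while their conjunction is not. Monin and Patey~\cite{MP} make one copy of the reservoir for each fact and let the generic set take its elements from the union of several copies. Different copies may offer different colors of $A$. They therefore keep one stem, or \emph{branch}, for each suitable set of copies, and take so many copies that the pigeonhole principle yields a monochromatic branch.

\subsection{The obstacle for trees}

A stem in a forest has to be continued above each of its leaves, and extending it creates new leaves. It is therefore not enough that the right color is available. It must be available above all tuples of leaves, on common levels, and remain so after later extensions. The cones in which this happens depend on the copy, change when the reservoir shrinks, and range over an infinite set. So they cannot be handled by counting copies in advance.

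\subsection{The copies form a tree}

We make two changes. First, demands ask for witnesses above \emph{every} tuple of cones, so that they survive any later choice of cones.

Second, we do not try to find the right cones or the right copy. To satisfy a requirement, we act on every branch, above every tuple of nodes of the current level, and in every copy. This produces longer stems and more copies. We then go to a higher level and do the same again, starting from the original branches. The successive generations of copies form a finitely branching tree, which we add to $F$. The Halpern--L\"auchli theorem for the enlarged forest shows that after finitely many repetitions, every way of coloring cones and copies leaves one of the new branches monochromatic.

\section{Jump trace avoidance}

We first derive the consequences of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:pa}
Suppose $Z'$ is not of PA degree over $\emptyset'$. Every $\Delta^{0,Z}_2$ finite coloring of the sections of a $Z$-computable forest has an infinite homogeneous strong subforest $G$ such that $(G \oplus Z)'$ is not of PA degree over $\emptyset'$.
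\end{corollary}
\begin{proof}
Let $\Ccal$ be the class of all $X \in 2^\omega$ such that $X(e) \neq \Phi^{\emptyset'}_e(e)$ for every $e$. A set is of PA degree over $\emptyset'$ if and only if it computes a member of $\Ccal$. It suffices to check the standard fact that if $Z'$ computes a trace of $\Ccal$, then it computes a member.

Let $(D_n)$ be a $Z'$-computable $b$-trace with $b$ least. The strings with no extension in $\Ccal$ form a $\emptyset'$-c.e.\ set. If infinitely many $D_n$ contained such a string, then by searching for one, deleting it and truncating the others, $Z'$ would compute a $(b-1)$-trace. So $D_n \subseteq \Ccal \uh n$ for almost every $n$. Let $X(e)$ be the $e$-th bit of the first string of $D_n$, for the least $n > e$ beyond the exceptions. Then $X \in \Ccal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\Ccal = \{X : (\forall n)\, K^{\emptyset'}(X \uh n) \geq n - c\}$, where $K$ is prefix-free complexity and $c$ is such that this $\Pi^{0,\emptyset'}_1$ class has positive measure. The strings of length $n$ in a $\emptyset'$-computable trace have complexity $O(\log n)$ relative to $\emptyset'$, so $\Ccal$ has no such trace.

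By Theorem~\ref{thm:main} and the low basis theorem~\cite{JSoare}, there is a sequence $\emptyset = Z_0 \leq_T Z_1 \leq_T \cdots$ such that no $Z_e'$ computes a trace of $\Ccal$, and such that the ideal $\Ical$ it generates has the following two properties. Every infinite binary tree in $\Ical$ has a path in $\Ical$. For every $Z \in \Ical$, every $\Delta^{0,Z}_2$ finite coloring of the sections of a $Z$-computable forest has an infinite homogeneous strong subforest in $\Ical$.

Let $f$ be an instance of $\SPM^2_k$ or of $\STT^2_k$ in $\Ical$, on a forest $F$. In the second case $F = 2^{<\omega}$. Color each section by its limit color under $f$, and let $G \in \Ical$ be homogeneous for this coloring, with color $i$. If $f$ takes only the color $i$ on a stem $\sigma$ of $G$, then by stability the same holds after appending any sufficiently high section of $G/\sigma$. Thus $F \oplus f \oplus G$ computes a solution to $f$ by exhaustive search.

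By Ku\v{c}era~\cite{Kucera}, every 2-random computes a member of $\Ccal$. So no set in $\Ical$ has a jump computing a 2-random, and in particular none has a jump of PA degree over $\emptyset'$. By Jockusch and Stephan~\cite{JStephan}, every set which is cohesive for the primitive recursive sets has such a jump. Hence $\coh$ fails in $\Ical$.
\end{proof}

We now prove Theorem~\ref{thm:main}. We take $Z = \emptyset$, as the proof relativizes. For the rest of the section, fix a non-empty closed class $\Ccal$ with no $\emptyset'$-computable trace, and a computable forest $F$. Let $N$ be the set of sections of $F$, and $N_\ell$ the set of those of level $\ell$. Fix a $\Delta^0_2$ coloring $A : N \to k$ and let $A^i = A^{-1}(i)$. Last, fix a Scott set $\Mcal$, that is, an $\omega$-model of $\wkl$, all of whose members are low~\cite{JSoare}.

\subsection{Two combinatorial lemmas}

The first lemma is a finite form of the Halpern--L\"auchli theorem.

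\begin{lemma}\label{lem:hl}
For every forest $T$ and every finite set $\Lambda$, there is some $r$ with the following property. For every map $\chi$ from the sections of $T$ of level $r$ to $\Lambda$, there are some $p < r$, a section $B \subseteq T(p)$ and a lift $\mu : T(p+1) \to T(r)$ such that $\chi(\mu(y))$ is the same for all sections $y \subseteq T(p+1)$ of $T[B]$.
\end{lemma}
\begin{proof}
Suppose that every $r$ has a counterexample $\chi_r$. Choose an immediate successor of each node, and let $\pi_r$ send each node of level at most $r$ to level $r$ along these choices. Extend $\chi_r$ to all sections of level at most $r$ by $\chi_r(y) = \chi_r(\pi_r(y))$. By compactness, there is a coloring $\chi$ of all the sections, each finite restriction of which agrees with infinitely many $\chi_r$.

Let $S$ be an infinite strong subforest homogeneous for $\chi$. Let $B = S(0) \subseteq T(p)$ and $S(1) \subseteq T(p')$. Let $\nu : T(p+1) \to T(p')$ be a lift sending each node above $B$ into $S(1)$. Take $r \geq p'$ such that $\chi_r$ agrees with $\chi$ on level $p'$. Then $B$ and $\mu = \pi_r \circ \nu$ contradict the choice of $\chi_r$.
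\end{proof}

The second lemma is essentially due to Liu~\cite{Liu15}. It plays the role of the valuations of~\cite{Liu12,MP}. Call a family $\Vcal$ of subsets of $2^n$ \emph{$b$-dispersed} if no set of size at most $b$ meets all its members.

\begin{lemma}\label{lem:liu}
Let $\Vcal_n$ be a family of subsets of $2^n$ which is $\Pi^0_2$ uniformly in $n$. Suppose that $\Ccal \uh n \in \Vcal_n$ for every $n$. Then for every $b$, some $\Vcal_n$ is $b$-dispersed.
\end{lemma}
\begin{proof}
Otherwise, given $n$, use $\emptyset'$ to enumerate the complement of $\Vcal_n$ until some $D_n \subseteq 2^n$ of size at most $b$ meets all the sets not yet enumerated. Then $(D_n)$ is a $\emptyset'$-computable trace of $\Ccal$.
\end{proof}

\subsection{Largeness systems}\label{sect:large}

\begin{definition}
Let $J$ be a non-empty finite set. A \emph{demand} over $J$ is a triple $(Q,I,W)$, where $Q$ is a non-empty subset of a level of $F$, $I \subseteq J$, and $W \subseteq \Scal(F[Q])$ is a c.e.\ set, given by an index. The \emph{level} of the demand is that of $Q$.

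A \emph{system} is a tuple $s = (J,(X_j)_{j \in J},\Acal)$, where the \emph{reservoirs} $X_j \subseteq N$ belong to $\Mcal$ and $\Acal$ is a $\Sigma^0_2$ set of demands over $J$. A system $(J,(X'_j)_{j \in J},\Acal')$ \emph{refines} $s$ if $X'_j \subseteq X_j$ for every $j$ and $\Acal' \supseteq \Acal$.
\end{definition}

\begin{definition}\label{def:large}
Let $s = (J,(X_j),\Acal)$ be a system and let $g : N \to K$ be an arbitrary finite coloring. A \emph{$g$-selection} of level $\ell$ is a map $t : J \times N_\ell \to K$. Let
\[
X_j^t = \{ y \in X_j : y \text{ has level at least } \ell \text{ and } g(y) = t(j, y \uh \ell) \}.
\]
The selection $t$ \emph{meets} a demand $(Q,I,W)$ of level at most $\ell$ if for every section $M \subseteq F(\ell)$ of $F[Q]$, there is a \emph{witness} $\tau \in W \cap \Scal(F[M])$ such that $\Sec(\tau) \subseteq \bigcup_{j \in I} X_j^t$. It meets a set of demands if it meets each of them.

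The system $s$ is \emph{large} if for every finite $\Acal_0 \subseteq \Acal$, every finite coloring $g$ of $N$ and every $\ell$ bounding the levels in $\Acal_0$, some $g$-selection of level $\ell$ meets $\Acal_0$.
\end{definition}

Given a selection $t$ of level $\ell'$ and a lift $\lambda : F(\ell) \to F(\ell')$, we write $t \circ \lambda$ for the selection $(j,x) \mapsto t(j,\lambda(x))$ of level $\ell$.

\begin{lemma}\label{lem:pullback}
If $t$ meets a demand of level at most $\ell$, then so does $t \circ \lambda$, with witnesses included in $F[\ran \lambda]$.
\end{lemma}
\begin{proof}
Given $M \subseteq F(\ell)$, take a witness $\tau$ for $t$ and $\lambda(M)$. Every $y \in \Sec(\tau)$ satisfies $y \uh \ell' = \lambda(y \uh \ell)$. So $y \in X^t_j$ implies $y \in X_j^{t \circ \lambda}$.
\end{proof}

In particular, a failure of largeness at some level persists at all higher levels.

\begin{lemma}\label{lem:complexity}
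If a system is not large, then this is witnessed by a coloring $g \in \Mcal$. For fixed $J$ and $(X_j)$, the statement ``$(J,(X_j),\Acal)$ is not large'' is $\Sigma^0_2$, uniformly in a $\Sigma^0_2$ index of $\Acal$.
\end{lemma}
\begin{proof}
Let $L = \bigoplus_j X_j \in \Mcal$. Fix a finite $\Acal_0$, a number of colors $K$ and a level $\ell$. There are finitely many selections and finitely many sets $M$ to consider. So the colorings $g : N \to K$ for which no $g$-selection of level $\ell$ meets $\Acal_0$ form a $\Pi^{0,L}_1$ class, uniformly. If it is non-empty, it has a member in $\Mcal$. Since $L$ is low, $\emptyset'$ decides whether it is non-empty. Last, $\emptyset'$ enumerates the finite subsets of $\Acal$.
\end{proof}

\begin{definition}
Let $s_a = (J,(X_{a,j})_{j \in J},\Acal_a)$, for $a \in E$, be a non-empty finite family of systems. Their \emph{product} $\bigotimes_{a \in E} s_a$ has index set $E \times J$ and reservoirs $X_{a,j}$. Its demands are the triples $(Q,\{a\} \times I,W)$ with $(Q,I,W) \in \Acal_a$. We call the former the \emph{$a$-copy} of the latter.
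\end{definition}

A product of large systems is large, since a selection can be chosen separately on each factor.

The next lemma says that a coloring can be made constant on suitable cones without losing largeness.

\begin{lemma}\label{lem:homogenize}
Let $s = (J,(X_j),\Acal)$ be large, let $g \in \Mcal$ be a finite coloring of $N$, and let $\ell \in \omega$. For a lift $\lambda$ defined on $F(\ell)$ and a $g$-selection $t$ of level $\ell$, let $s^{\lambda,t}$ be the refinement of $s$ with the same demands and with reservoirs
\[
X_j^{\lambda,t} = X_j \setminus \{ y \in \Sec(F[\ran \lambda]) : g(y) \neq t(j, y \uh \ell) \}.
\]
There are $\lambda$ and $t$ such that $s^{\lambda,t}$ is large. For any such pair, $t$ meets in $s$ every demand of $\Acal$ of level at most $\ell$.
\end{lemma}
\begin{proof}
Suppose that no $s^{\lambda,t}$ is large. For each pair, fix a finite $\Acal_{\lambda,t} \subseteq \Acal$ and a coloring $h_{\lambda,t}$ which witness this at all sufficiently high levels. Choose $\ell = \ell_0 < \ell_1 < \cdots$ such that $\ell_{p+1}$ is sufficiently high for the finitely many pairs $(\lambda,t)$ with $\ran \lambda \subseteq F(\ell_p)$. Let $T$ be the forest with levels $T(p) = F(\ell_p)$, let $\Lambda$ be the set of $g$-selections of level $\ell$, and let $r$ be given by Lemma~\ref{lem:hl}.

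Consider the finitely many pairs $(\lambda,t)$ such that $\ran \lambda \subseteq F(\ell_p)$ for some $p < r$. Let $h$ be the product of $g$ and of their colorings $h_{\lambda,t}$. Since $s$ is large, some $h$-selection $u$ of level $\ell_r$ meets in $s$ all their sets $\Acal_{\lambda,t}$. Let $u_g$ be the $g$-component of $u$. For a lift $\kappa : F(\ell) \to F(\ell_r)$, let $\chi(\ran \kappa) = u_g \circ \kappa \in \Lambda$.

By the choice of $r$, there are some $p < r$, lifts $\lambda : F(\ell) \to F(\ell_p)$ and $\mu : F(\ell_{p+1}) \to F(\ell_r)$, and some $t \in \Lambda$, such that $u_g \circ \mu \circ \kappa = t$ for every lift $\kappa : F(\ell) \to F(\ell_{p+1})$ with range in $F[\ran \lambda]$. Every $x \in N_{\ell_{p+1}}$ included in $F[\ran \lambda]$ equals $\kappa(x \uh \ell)$ for such a lift $\kappa$. Hence
\[
(u_g \circ \mu)(j,x) = t(j, x \uh \ell) \quad \text{for all such $x$ and all $j \in J$.}
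\]
It follows that $X_j^{u \circ \mu} \subseteq X_j^{\lambda,t}$ for every $j$. By Lemma~\ref{lem:pullback}, $u \circ \mu$ meets $\Acal_{\lambda,t}$ in $s$, and therefore also in $s^{\lambda,t}$. So does its $h_{\lambda,t}$-component, which contradicts the choice of $\ell_{p+1}$.

Now suppose $s^{\lambda,t}$ is large. Let $(Q,I,W) \in \Acal$ have level at most $\ell$, and let $M \subseteq F(\ell)$ be a section of $F[Q]$. Apply largeness of $s^{\lambda,t}$ to a constant coloring, at the level of $\ran \lambda$. We get $\tau \in W \cap \Scal(F[\lambda(M)])$ with $\Sec(\tau) \subseteq \bigcup_{j \in I} X_j^{\lambda,t}$. Every member of $X_j^{\lambda,t}$ included in $F[\ran \lambda]$ belongs to $X^t_j$. So $\tau$ is a witness for $t$ and $M$.
\end{proof}

\subsection{$\Qb$-forcing}

As in~\cite{MP}, a $\Qb$-condition describes a single attempt at building the solution, and a $\Pb$-condition holds finitely many attempts together.

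\begin{definition}
A \emph{$\Qb$-condition} is a tuple $q = (\sigma,P,X,\Dcal,i)$, where $i < k$, $\sigma$ is a stem with $\Sec(\sigma) \subseteq A^i$, $P$ is a section of $F/\sigma$, $X \subseteq N$, and $\Dcal$ is a set of pairs $(Q,W)$ as in a demand. A stem $\rho \in \Scal(F[P])$ is \emph{admissible} for $q$ if $\Sec(\rho) \subseteq X \cap A^i$.

We let $(\sigma',P',X',\Dcal',i) \leq (\sigma,P,X,\Dcal,i)$ if $X' \subseteq X$, $\Dcal' \supseteq \Dcal$, and there is an admissible $\rho$ such that $\sigma' = \sigma\rho$ and $P'$ is a section of $F[P]/\rho$.
\end{definition}

This relation is transitive: if moreover $\rho'$ is admissible for the smaller condition, then $\rho\rho'$ is admissible for the larger one.

\begin{definition}
A \emph{branch} over $J$ is a tuple $\beta = (\sigma,P,I,i)$, where $\sigma$, $P$ and $i$ are as above and $\emptyset \neq I \subseteq J$. Given a system $s = (J,(X_j),\Acal)$, let
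\[
s^{[\beta]} = \Bigl(\sigma,\ P,\ \bigcup_{j \in I} X_j,\ \{(Q,W) : (\exists I' \subseteq I)\, (Q,I',W) \in \Acal\},\ i\Bigr).
\]
A \emph{splitting} of $(s,\beta)$ consists of a non-empty finite family $(s_v)_{v \in \Vcal}$ of large refinements of $s$ and of a branch $\beta' = (\sigma',P',\Vcal \times I,i)$ such that
\[
\Bigl(\bigotimes_{v \in \Vcal} s_v\Bigr)^{[\beta']} \leq s^{[\beta]}.
\]
The $\Qb$-condition on the left is the \emph{value} of the splitting.
\end{definition}

\subsection{Forcing relation and validity}

\begin{definition}
Let $q = (\sigma,P,X,\Dcal,i)$. A pair $(Q,W) \in \Dcal$ is \emph{current} if $P$ is a section of $F[Q]$.
\begin{itemize}
\item[(1)] $q$ \emph{promises} a set of stems $U$ if there is a current pair $(Q,W)$ such that $\sigma\tau \in U$ for every $\tau \in W \cap \Scal(F[P])$.
\item[(2)] $q$ is \emph{valid} if for every current pair $(Q,W)$, some $\tau \in W$ is admissible for $q$.
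\end{itemize}
\end{definition}

We present a $\Pi^0_2$ class $\Ucal$ of infinite strong subforests by uniformly c.e.\ sets of stems $U_0, U_1, \dots$, each closed under end-extension. Thus $G \in \Ucal$ if and only if $G$ has an initial segment in every $U_e$.

\begin{definition}
Let $q$ be a $\Qb$-condition with stem $\sigma$.
\begin{itemize}
\item[(1)] $q \Vdash G \notin \Ucal$ if there is some $e$ such that $\sigma\tau \notin U_e$ for every $\tau$ admissible for $q$.
\item[(2)] $q \Vdash G \in \Ucal$ if every $q' \leq q$ promises every $U_e$.
\end{itemize}
\end{definition}

Both relations are preserved under extension.

\subsection{Forcing question}

\begin{definition}
Let $s$ be a large system, $\beta = (\sigma,P,I,i)$ a branch and $\Ucal$ a $\Pi^0_2$ class. For $\rho \in \Scal(F[P])$, let $Q_\rho$ be the set of roots of $F[P]/\rho$. Let $s\langle \beta,\Ucal\rangle$ be obtained from $s$ by adding the demands
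\[
d_{\rho,e} = \bigl(Q_\rho,\ I,\ \{\tau \in \Scal(F[Q_\rho]) : \sigma\rho\tau \in U_e\}\bigr)
\]
for all $e \in \omega$ and all $\rho$ admissible for $s^{[\beta]}$. We write $(s,\beta) \qvdash G \notin \Ucal$ if $s\langle \beta,\Ucal\rangle$ is not large.
\end{definition}

Admissibility is a $\Delta^0_2$ property, so $s\langle \beta,\Ucal\rangle$ is a system. This is the only use of the hypothesis that $A$ is $\Delta^0_2$. By Lemma~\ref{lem:complexity}, for fixed $s$ and $\beta$, the forcing question is $\Sigma^0_2$ uniformly in $\Ucal$.

\begin{lemma}\label{lem:question}
Let $s$, $\beta$ and $\Ucal$ be as above.
\begin{itemize}
\item[(a)] If $(s,\beta) \qvdash G \notin \Ucal$, then $(s,\beta)$ has a splitting whose value forces $G \notin \Ucal$.
\item[(b)] $s\langle \beta,\Ucal\rangle^{[\beta]} \Vdash G \in \Ucal$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:complexity}, there are a coloring $g \in \Mcal$, a level $\ell$, and a finite set of demands of $s\langle \beta,\Ucal\rangle$, of levels at most $\ell$, which no $g$-selection of level $\ell$ meets. Apply Lemma~\ref{lem:homogenize} to $s$, $g$ and $\ell$ to get $\lambda$ and $t$. The selection $t$ meets the demands of $s$ of level at most $\ell$, so it fails to meet some $d_{\rho,e}$. Let $M \subseteq F(\ell)$ be a section of $F[Q_\rho]$ for which there is no witness.

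Let $\beta' = (\sigma\rho,\lambda(M),I,i)$ and $q = (s^{\lambda,t})^{[\beta']}$. Then $q \leq s^{[\beta]}$, so $q$ is the value of a splitting with the single system $s^{\lambda,t}$. If $\tau$ is admissible for $q$, then $\tau \in \Scal(F[M])$ and $\Sec(\tau) \subseteq \bigcup_{j \in I} X^t_j$. As $\tau$ is not a witness, $\sigma\rho\tau \notin U_e$. So $q \Vdash G \notin \Ucal$.

(b) Any extension has the form $(\sigma\rho,P',X',\Dcal',i)$, where $\rho$ is admissible for $s^{[\beta]}$ and $P'$ is a section of $F[Q_\rho]$. The pair coming from $d_{\rho,e}$ belongs to $\Dcal'$ and is current. So this extension promises $U_e$.
\end{proof}

\subsection{Requirements}

Fix a Turing functional $\Gamma$ and some $b \in \omega$. For $V \subseteq 2^n$, let $\Ucal_{n,V}$ be the class of all $G$ such that, if $\Gamma^{G'}(n)$ converges to a subset of $2^n$ of size at most $b$, then this subset meets $V$. These classes are uniformly $\Pi^0_2$.

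\begin{definition}
A $\Qb$-condition $q$ \emph{forces the requirement $(\Gamma,b)$} if for some $n$, either $q \Vdash G \notin \Ucal_{n,\Ccal \uh n}$, or there is a $b$-dispersed family $\Vcal$ of subsets of $2^n$ such that $q \Vdash G \in \Ucal_{n,V}$ for every $V \in \Vcal$.
\end{definition}

\begin{lemma}\label{lem:requirement}
For every large system $s$ and every branch $\beta$, the pair $(s,\beta)$ has a splitting whose value forces the requirement $(\Gamma,b)$.
\end{lemma}
\begin{proof}
Say $\beta = (\sigma,P,I,i)$. Let $\Vcal_n$ be the family of all $V \subseteq 2^n$ such that $s\langle \beta,\Ucal_{n,V}\rangle$ is large. It is $\Pi^0_2$ uniformly in $n$.

Case 1: $\Ccal \uh n \notin \Vcal_n$ for some $n$. Apply Lemma~\ref{lem:question}(a).

Case 2: $\Ccal \uh n \in \Vcal_n$ for every $n$. By Lemma~\ref{lem:liu}, some $\Vcal_n$ is $b$-dispersed. The systems $s\langle \beta,\Ucal_{n,V}\rangle$ for $V \in \Vcal_n$, together with the branch $(\sigma,P,\Vcal_n \times I,i)$, form a splitting. These systems have the same reservoirs, so its value extends each $s\langle \beta,\Ucal_{n,V}\rangle^{[\beta]}$. Apply Lemma~\ref{lem:question}(b).
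\end{proof}

\subsection{$\Pb$-forcing}

\begin{definition}
A \emph{$\Pb$-condition} is a triple $c = (s,m,\Bcal)$, where $s = (J,(X_j),\Acal)$ is a large system, $m \in \omega$, and $\Bcal$ is a finite set of branches $(\sigma,P,I,i)$ over $J$ with $P \subseteq F(m)$, which satisfies the following \emph{covering property}. There is a finite set $\Acal_0 \subseteq \Acal$ of demands of level at most $m$, such that every $A$-selection $t$ of level $m$ meeting $\Acal_0$ selects a branch of $\Bcal$. Here, $t$ \emph{selects} $(\sigma,P,I,i)$ if $t$ has constant value $i$ on $I \times \Sec(P)$.
\end{definition}

Since $s$ is large, such a selection exists, and so $\Bcal \neq \emptyset$. The following extension lemma is the combinatorial core of the proof. It replaces the pigeonhole lemma on index sets of~\cite{MP}.

\begin{lemma}\label{lem:extension}
Let $(s,m,\Bcal)$ be a $\Pb$-condition. For each $\beta = (\sigma,P,I,i) \in \Bcal$, let $\Ocal_\beta$ be a set of $\Qb$-conditions which is closed under extension and satisfies the following.
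\begin{itemize}
\item[$(\ast)$] If $s'$ is a large refinement of $s$, $\beta' = (\sigma,P',I,i)$ for a section $P'$ of $F[P]$, and $s'^{[\beta']}$ is valid, then $(s',\beta')$ has a splitting with value in $\Ocal_\beta$.
\end{itemize}
Then there is a $\Pb$-condition $(s^*,m^*,\Bcal^*)$ such that every $\beta^* \in \Bcal^*$ has a \emph{parent} $\beta \in \Bcal$ for which $s^{*[\beta^*]} \leq s^{[\beta]}$ and $s^{*[\beta^*]} \in \Ocal_\beta$.
\end{lemma}
\begin{proof}
Let $J$ be the index set of $s$ and let $\Acal_0$ witness the covering property.

\smallskip
\emph{The phases.} We run an infinite sequence of phases. At each moment we have a non-empty finite set of \emph{copies}, each carrying a large refinement of $s$. A copy may be replaced by finitely many children, whose systems refine its own. Every copy counts as one of its own descendants. Phase $p$ starts with a level $m_p$ and a set of copies $E_p$. Initially $m_0 = m$ and there is a single copy, which carries $s$.

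Phase $p$ has one \emph{round} for each triple $(\beta,\lambda,a)$, where $\beta = (\sigma,P,I,i) \in \Bcal$, $\lambda : F(m) \to F(m_p)$ is a lift, and $a \in E_p$. In this round, pick a present descendant $a'$ of $a$. Let $s'$ be its system and let $\beta' = (\sigma,\lambda(P),I,i)$.
\begin{itemize}
\item If $s'^{[\beta']}$ is valid, the round is \emph{active}. By $(\ast)$, take a splitting $(s_v)_{v \in \Vcal}$, $(\sigma',P',\Vcal \times I,i)$ of $(s',\beta')$ with value in $\Ocal_\beta$. Replace $a'$ by one child for each $v \in \Vcal$, carrying $s_v$. The round \emph{marks} the set $P'$ and these children.
\item Otherwise, the round is \emph{void}. Fix a demand $(Q,I',W)$ of $s'$ such that $I' \subseteq I$, $\lambda(P)$ is a section of $F[Q]$, and no member of $W$ is admissible for $s'^{[\beta']}$. Call it the \emph{defect} of the round. The round \emph{marks} the set $P' = \lambda(P)$ and the copy $a'$.
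\end{itemize}
In both cases $P' \subseteq F[\lambda(P)]$. At the end of the phase, let $E_{p+1}$ be the present set of copies, and let $m_{p+1} > m_p$ bound the levels of the marked sets.

\smallskip
\emph{The new condition.} Let $T$ be the forest whose $p$-th level is the disjoint union of $F(m_p)$ and $E_p \times \{p\}$, ordered by the order of $F$ and by descent. A section of $T$ of level $p$ amounts to a pair $(\lambda,a)$, where $\lambda : F(m) \to F(m_p)$ is a lift and $a \in E_p$. Let $r$ be given by Lemma~\ref{lem:hl} for $T$ and $\Lambda = \Bcal$. From now on, only the phases $p < r$ are considered.

Let $m^* = m_r$, and let $s^*$ be the product of the systems carried by the copies in $E_r$. It is large. For each active round, with the notation above, put into $\Bcal^*$ all the branches
\[
\beta^* = (\sigma',P^*,D \times I,i),
\]
where $P^* \subseteq F(m^*)$ is a section of $F[P']$ and $D \subseteq E_r$ consists of exactly one descendant of each marked copy. Then $s^{*[\beta^*]}$ extends the value of the splitting. So it belongs to $\Ocal_\beta$ and extends $s^{[\beta]}$, and we may take $\beta$ as its parent.

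\smallskip
\emph{The covering property.} Let $\Acal^*_0$ consist of the $a$-copies of the demands of $\Acal_0$ for all $a \in E_r$, and, for each void round, of the $a$-copies of its defect for all $a \in E_r$ descending from its marked copy. This is a finite set of demands of $s^*$, of levels at most $m^*$. Let $t$ be an $A$-selection of level $m^*$ which meets $\Acal_0^*$ in $s^*$.

Let $(\kappa,a)$ be a section of $T$ of level $r$. The reservoirs of the copy $a$ are included in those of $s$. So by Lemma~\ref{lem:pullback}, the $A$-selection $(j,x) \mapsto t((a,j),\kappa(x))$ of level $m$ meets $\Acal_0$ in $s$. Let $\chi(\kappa,a) \in \Bcal$ be a branch that it selects.

By the choice of $r$, there are some $p < r$, a section $(\lambda,a)$ of $T$ of level $p$, a lift $\mu : T(p+1) \to T(r)$ and a branch $\beta = (\sigma,P,I,i) \in \Bcal$ such that
\begin{equation}\label{eq:chi}
\chi(\mu \circ \kappa,\mu(e)) = \beta \quad \text{for every section $(\kappa,e)$ of $T$ of level $p+1$ above $(\lambda,a)$.}
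\end{equation}
Consider the round $(\beta,\lambda,a)$ of phase $p$, and let $P'$ be its marked set. Choose a section $P'' \subseteq F(m_{p+1})$ of $F[P']$, and a set $D'' \subseteq E_{p+1}$ consisting of exactly one descendant of each marked copy. Let $P^* = \mu(P'')$ and $D = \mu(D'')$.

\smallskip
\emph{Claim 1}: $t$ has constant value $i$ on $(D \times I) \times \Sec(P^*)$. Every member of $\Sec(P^*)$ is of the form $\mu(x)$ with $x \in \Sec(P'')$. Fix such an $x$, some $e \in D''$ and some $j \in I$. Since $x \subseteq F[\lambda(P)]$, we have $x \uh m \in \Sec(P)$, and there is a lift $\kappa : F(m) \to F(m_{p+1})$ with range in $F[\ran \lambda]$ such that $\kappa(x \uh m) = x$. The section $(\kappa,e)$ lies above $(\lambda,a)$. By~\eqref{eq:chi} and the definition of $\chi$, we get $t((\mu(e),j),\mu(x)) = i$. This proves Claim~1.

\smallskip
\emph{Claim 2}: The round is active. Suppose it is void, with system $s'$, branch $\beta'$ and defect $(Q,I',W)$. Then $D$ is a singleton $\{a^*\}$, and $P^*$ is a section of $F[\lambda(P)]$, hence of $F[Q]$. Since $t$ meets the $a^*$-copy of the defect, there is a witness $\tau \in W \cap \Scal(F[P^*])$. Each $y \in \Sec(\tau)$ belongs to the reservoir indexed by $(a^*,j)$ for some $j \in I'$, and satisfies $A(y) = t((a^*,j), y \uh m^*)$. By Claim~1, $A(y) = i$. The system of $a^*$ refines $s'$, so $\tau$ is admissible for $s'^{[\beta']}$. This contradicts the choice of the defect, and proves Claim~2.

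\smallskip
By Claim~2, $(\sigma',P^*,D \times I,i)$ belongs to $\Bcal^*$, and by Claim~1, $t$ selects it.
\end{proof}

\subsection{Construction}

We use Lemma~\ref{lem:extension} for two kinds of tasks.

\emph{The task of a requirement $(\Gamma,b)$.} Let $\Ocal_\beta$ be the set of $\Qb$-conditions which force the requirement. Property $(\ast)$ holds by Lemma~\ref{lem:requirement}.

\emph{The task of a c.e.\ set of stems $U$, closed under end-extension.} If $s^{[\beta]}$ does not promise $U$, let $\Ocal_\beta$ be the set of all $\Qb$-conditions. Then $(\ast)$ is trivial. If it does, let $\Ocal_\beta$ be the set of $\Qb$-conditions whose stem is in $U$. To check $(\ast)$, note that $s'^{[\beta']}$ also promises $U$. If it is valid, there is therefore an admissible $\tau$ with $\sigma\tau \in U$. The single system $s'$, the stem $\sigma\tau$ and any section of $F[P']/\tau$ give the desired splitting.

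\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s_0$ be the system with index set $\{0\}$, reservoir $N$, and the demands $(Q,\{0\},\Scal(F[Q]) \setminus \{\emptyset\})$ for all non-empty subsets $Q$ of a level of $F$. It is large: given $g$ and $\ell$, let $t(0,x) = g(x)$, and use the stem of height one $(M)$ as the witness for $M$. Let $\Bcal_0 = \{(\emptyset,F(0),\{0\},i) : i < k\}$. Since $N_0$ is a singleton, $c_0 = (s_0,0,\Bcal_0)$ is a $\Pb$-condition.

List the tasks so that each appears infinitely often. Let $c_{n+1} = (s_{n+1},m_{n+1},\Bcal_{n+1})$ be obtained from $c_n$ by applying Lemma~\ref{lem:extension} to the $n$-th task. Each $\Bcal_n$ is finite and non-empty. By K\"onig's lemma, there are $\beta_n \in \Bcal_n$ such that $\beta_n$ is the parent of $\beta_{n+1}$ for every $n$. The $\Qb$-conditions $q_n = s_n^{[\beta_n]}$ form a decreasing sequence, with a common color $i$. Let $\sigma_n$ be the stem of $q_n$ and let $G = \bigcup_n \sigma_n$.

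If $\sigma_n$ has height $h$, then the demands of $s_0$ ensure that $q_n$ and all its extensions promise the set of stems of height greater than $h$. The task of this set is treated at a later stage. So $G$ is an infinite strong subforest, and all its sections have color $i$.

We claim that forced facts hold. Suppose $q_n \Vdash G \notin \Ucal$, with witness $e$. Every later stem has the form $\sigma_n\tau$ with $\tau$ admissible for $q_n$, so it is not in $U_e$. As $U_e$ is closed under end-extension, $G \notin \Ucal$. Suppose now $q_n \Vdash G \in \Ucal$. Every later condition promises every $U_e$, and the task of $U_e$ is treated after stage $n$. So $G \in \Ucal$.

Last, fix $\Gamma$ and $b$. Some condition of the sequence forces the requirement $(\Gamma,b)$. So for some $n$, either $G \notin \Ucal_{n,\Ccal \uh n}$, or $G \in \Ucal_{n,V}$ for every $V$ in a $b$-dispersed family. In the first case, $\Gamma^{G'}(n)$ is disjoint from $\Ccal \uh n$. In the second case, $\Gamma^{G'}(n)$ does not converge to a subset of $2^n$ of size at most $b$, since such a set would meet every member of the family. Thus $\Gamma^{G'}$ is not a $b$-trace of $\Ccal$.
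\end{proof}

\section{Weaker notions of stability}

We now prove Theorem~\ref{thm:weak}. In this section, $\sigma$, $\tau$, $\rho$ and $\alpha$ are binary strings. An \emph{embedding} is a map into $2^{<\omega}$ which preserves and reflects the prefix relation.

\subsection{Densely stable colorings}

Chong, Li, Liu and Yang~\cite{CLLY} showed, through their tree-split principle, that low sets suffice to pass from what they call weakly stable colorings to stable ones. The next lemma is a version of their result for the larger class of densely stable colorings. The functions $\zeta$ in its proof play the role of tree-splits.

\begin{lemma}\label{lem:dense}
For every $Z$-computable densely stable $f : [2^{<\omega}]^2 \to k$, there is an embedding $h$ of $2^{<\omega}$ such that $(h \oplus Z)' \leq_T Z'$ and $(\sigma,\tau) \mapsto f(h(\sigma),h(\tau))$ is stable.
\end{lemma}
\begin{proof}
Take $Z = \emptyset$. An \emph{approximation} is an embedding $e$ of $2^{\leq n}$, for some $n$. Its \emph{nodes} are the strings $e(\alpha)$ with $|\alpha| < n$, and its \emph{markers} are those with $|\alpha| = n$. An approximation $e'$ \emph{extends} $e$ if $e'(\alpha) = e(\alpha)$ for $|\alpha| < n$ and $e'(\alpha) \succeq e(\alpha)$ for $|\alpha| = n$. A node of $e'$ is \emph{new} if it is not a node of $e$.

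A \emph{certificate} is a relation $R(\sigma,\rho,c)$, for $\sigma \prec \rho$ and $c$ in a finite ordered set $K$, with three properties: it is $\Pi^0_1$ in a low set; it is preserved when $\rho$ is extended; and for all $\sigma \prec \rho$ there are $\rho' \succeq \rho$ and $c$ with $R(\sigma,\rho',c)$. The conjunction of two certificates over the same low set, with pairs as values of $c$, is a certificate. An extension $e'$ of $e$ is \emph{$R$-good} if for each new node $\sigma$, there is some $c$ such that $R(\sigma,\rho,c)$ for all markers $\rho \succ \sigma$ of $e'$. This relation is transitive. Moreover, $\emptyset'$ can find an $R$-good extension of greater height: turn each marker $\sigma$ into a node, find $\rho$ and $c$ with $R(\sigma,\rho,c)$, and use $\rho 0$ and $\rho 1$ as markers.

We build $h$ computably in $\emptyset'$. At each stage we have an approximation $e$ and a certificate $R$, which is $\Pi^0_1$ in a set $L$ with a known lowness index. We only take $R$-good extensions. Initially, $R(\sigma,\rho,c)$ says that $f(\sigma,\tau) = c$ for all $\tau \succeq \rho$. This is a certificate by dense stability.

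At stage $x$, say that an approximation \emph{converges} if $\Phi_x(x)$ halts when its restriction to the nodes is used as oracle. Consider the functions $\zeta$ on $2^{<\omega}$ such that $\zeta(\rho) \in K^{|\rho|}$ and
\begin{equation}\label{eq:mono}
\zeta(\rho) \leq_{\mathrm{lex}} \zeta(\rho') \uh |\rho| \quad \text{whenever } \rho \preceq \rho'.
\end{equation}
An extension of $e$ is \emph{$\zeta$-good} if for each new node $\sigma$, the value $\zeta(\rho)(|\sigma|)$ is the same for all its markers $\rho \succ \sigma$. Let $\Zcal$ be the $\Pi^0_1$ class of those $\zeta$ for which no $\zeta$-good extension of $e$ converges. Ask $\emptyset'$ whether $\Zcal$ is empty.

Case 1: $\Zcal = \emptyset$. Let $\zeta(\rho)$ be the lexicographically least $(c_j)_{j < |\rho|}$ for which some $\rho' \succeq \rho$ satisfies $R(\rho \uh j,\rho',c_j)$ for all $j < |\rho|$. This function satisfies~\eqref{eq:mono}, so some $\zeta$-good extension of $e$ converges. Replacing each of its markers $\rho$ by the corresponding $\rho'$ makes it $R$-good. So $\emptyset'$ can search for a converging $R$-good extension, which replaces $e$.

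Case 2: $\Zcal \neq \emptyset$. By the uniform low basis theorem, find $\zeta \in \Zcal$ and a lowness index of $L \oplus \zeta$. Let $R_\zeta(\sigma,\rho,c)$ say that $\zeta(\rho')(|\sigma|) = c$ for all $\rho' \succeq \rho$. By~\eqref{eq:mono}, the value $\zeta(\rho') \uh (|\sigma|+1)$ is constant above any $\rho' \succeq \rho$ which maximizes it, so $R_\zeta$ is a certificate. Replace $R$ by its conjunction with $R_\zeta$. All later approximations are $\zeta$-good extensions of $e$, so $\Phi^h_x(x)$ diverges.

We end the stage by taking an $R$-good extension of greater height. The construction decides $h'$, so $h$ is low. For each node $\sigma$, the initial certificate ensures that $f(\sigma,\cdot)$ takes a single value above the markers which extended $\sigma$ when it became a node. This gives stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(a)]
In the proof of Theorem~\ref{thm:model}, also apply Lemma~\ref{lem:dense} to every densely stable coloring in the ideal. These steps do not change the degree of the jump. The image under $h$ of a solution to the induced stable coloring is a solution to the original one.
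\end{proof}

\subsection{Somewhere stable colorings}

\begin{proof}[Proof of Theorem~\ref{thm:weak}(b)]
Let $\Ical$ be an $\omega$-model of the tree theorem for somewhere stable $k$-colorings. If $\Ical$ is closed under the jump, it satisfies $\TT^2_k$ by~\cite{CHM}. Otherwise, fix $X \in \Ical$ with $X' \notin \Ical$. Let $m_s(n)$ be the last stage $t \leq s$ at which a number below $n$ enters $X'$, or $0$ if there is none. Let $m(n) = \lim_s m_s(n)$. Given $g : [2^{<\omega}]^2 \to k$ in $\Ical$, let
\[
f(\sigma,\tau) =
\begin{cases}
0 & \text{if } \tau \succeq \sigma 0^{m_{|\tau|}(|\sigma|)},\\
g(\sigma,\tau) & \text{otherwise.}
\end{cases}
\]
Then $f \in \Ical$, and $f(\sigma,\cdot)$ is constant above $\sigma 0^{m(|\sigma|)+1}$. So there is a perfect $T \in \Ical$ such that $f$ is constant on $[T]^2$.

Say that $\tau \succ \sigma$ \emph{escapes} $\sigma$ if $\tau$ is incomparable with $\sigma 0^{m_{|\tau|}(|\sigma|)}$. This relation is $X$-computable. If $\tau$ escapes $\sigma$, then $f(\sigma,\tau') = g(\sigma,\tau')$ for all $\tau' \succeq \tau$.

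We claim that above every $\rho \in T$ there are $\sigma \prec \tau$ in $T$ such that $\tau$ escapes $\sigma$. Suppose not, and let $\sigma \succeq \rho$ be in $T$. Every extension of $\sigma$ in $T$ is comparable with $\sigma 0^{m(|\sigma|)}$, since otherwise its long extensions in $T$ would escape $\sigma$. So any two incomparable extensions of $\sigma$ in $T$ have length at least $m(|\sigma|)$. As $m$ is non-decreasing, $T$ computes a function dominating $m$. Hence $X' \leq_T T \oplus X$, a contradiction.

Using the claim, $T \oplus X$ computes a perfect $S \subseteq T$: search for such a pair $\sigma \prec \tau$, put $\sigma$ into $S$, and repeat above two incomparable extensions of $\tau$ in $T$. The colorings $f$ and $g$ agree on $[S]^2$, so $S$ is a solution to $g$.
\end{proof}

\end{document}
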